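\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dom}{dom}
\newcommand{\tR}{\widetilde R}
\newcommand{\tF}{\widetilde F}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tW}{\widetilde W}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Mixed and equal characteristic]
{Affine Deligne-Lusztig varieties\\in mixed and equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper compares the geometry of affine Deligne-Lusztig varieties over
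$p$-adic fields and over function fields. For given group-theoretic data and
large $p$, we show that closure relations, equidimensionality, and the numbers
of orbits of irreducible and connected components are the same in the two cases.
They depend only on a Frobenius class in a number field, and can be computed
for all such fields at once. We deduce this from a general transfer principle
for the Zariski topology of sets defined by Frobenius equations. It rests on an
Ax-Kochen theorem for Fontaine's ring $A_{\inf}$ modulo $p^n$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
This paper is concerned with the way in which affine Deligne-Lusztig varieties
depend on the local field. Let $G$ be a split connected reductive group over
$\mathbb Z$, with extended affine Weyl group $\tW$. For $x,b\in\tW$ and any
non-archimedean local field $F$, with residue field $\mathbb F_q$ of
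characteristic $p$, one has the variety
\[
X_x(b)=\{gI\in G(L)/I;\ g^{-1}b\sigma(g)\in IxI\}
\]
and the Newton stratum $[b]\cap IxI$. (The notation is explained
in~\ref{notation}.) The $p$-adic case is the one relevant to Shimura varieties,
while the function field case is often easier to work with. One would like to
know how much can be carried from one to the other.

G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR} proved that non-emptiness of
$X_x(b)$ is the same in both cases, and suggested that the dimension should be
as well. This is now known. The $p$-adic objects are perfect schemes
\cite{Zhu,BS}, and He \cite{He} expressed their dimensions through class
polynomials, which do not involve $F$. Finer geometric properties, however, have
had to be established on each side separately. For example, equidimensionality in
the affine Grassmannian was proved for function fields by Hartl and Viehmann
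\cite{HV}, and in mixed characteristic only a decade later, by Takaya \cite{Ta}.
Conversely, the work of Gleason, Lim and Xu \cite{GLX} on connected components is
$p$-adic.

Two kinds of general comparison are available. Bando \cite{Ba} and Yun and Zhu
\cite{YZ} identify the affine Hecke categories in mixed and equal characteristic;
these consist of sheaves that are constant along Schubert cells. The theorem of
Ax and Kochen \cite{AK}, extended to the Frobenius by B\'elair, Macintyre and
Scanlon \cite{BMS} and to integrals by Cluckers and Loeser (see \cite{CHL}),
compares statements about \emph{points} when $p$ is large. Neither says whether
one Newton stratum lies in the closure of another, or whether $X_x(b)$ has an
irreducible component of small dimension. Such questions involve families of
points, hence Witt vectors of valuation rings. Moreover the equations of the
$p$-adic varieties contain Witt polynomials, whose degrees grow with $p$, so that
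they cannot be treated by spreading out over $\mathbb Z$.

In this paper we prove a transfer principle for such questions. For affine
Deligne-Lusztig varieties it gives the following. Here $J_b$ is the
$\sigma$-centralizer of $b$.

\begin{theorem}\label{adlv}
Fix $b,b'\in\tW$ and a finite subset $\Xi\subset\tW$, and put
$X=\bigcup_{x\in\Xi}X_x(b)$. There are an integer $p_0$ and a finite Galois
extension $E/\mathbb Q$ such that, for all local fields $F$ with $p>p_0$, each of
the following depends only on the Frobenius class of $q$ in $\Gal(E/\mathbb Q)$:
\begin{enumerate}
\item[(a)] the number of $J_b$-orbits of irreducible components of $X$ of each
dimension, and in particular whether $X$ is equidimensional;
\item[(b)] the number of $J_b$-orbits of connected components of $X$;
\item[(c)] for $x,x'\in\Xi$, the dimension of $\overline{X_x(b)}\cap X_{x'}(b)$,
and whether this intersection is all of $X_{x'}(b)$;
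\item[(d)] for $x,x'\in\Xi$, whether $[b']\cap Ix'I$ meets the closure of
$[b]\cap IxI$, and whether it is contained in it.
\end{enumerate}
In particular they agree for $\mathbb Q_p$ and $\mathbb F_p((t))$ when $p>p_0$.
There is an algorithm which finds $p_0$, $E$, and the answers for each class.
There is also an algorithm which decides whether a given answer is correct for all
local fields, with no restriction on $p$.
\end{theorem}

Taking for $\Xi$ an admissible set, one obtains the unions that underlie
Rapoport-Zink spaces with Iwahori level structure. Note that the theorem also
compares different primes.

The principle itself has nothing to do with reductive groups, and so applies at
any level (see Corollary~\ref{deep}).

\begin{theorem}[Theorem \ref{main}(a)]
Consider a set obtained from equations involving $\sigma$, taken modulo a fixed
power of the uniformizer, by Boolean operations, projections and Zariski
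closures. If $p$ is large, the number of its irreducible components of each
dimension depends on $F$ only through the residue field.
\end{theorem}

The first ingredient is a comparison of the rings themselves. Let $K$ be an
algebraically closed valued field of characteristic $p$, with valuation ring $V$.
When $K$ is complete of rank one, $W(V)$ is Fontaine's ring $A_{\inf}$.

\begin{theorem}[Theorem \ref{AKE}]
Fix $n$. If $p$ is large, a given first-order sentence holds in
$(W_n(K),W_n(V),\sigma,p)$ if and only if it holds in
$(K[t]/t^n,V[t]/t^n,\sigma,t)$.
\end{theorem}

This is different in kind from the model theory of tilting \cite{JK,RSS}, where
$p$ is fixed and one compares $K$ with its untilts. We let $p$ tend to infinity,
so that both rings become nilpotent thickenings of one valuation ring of
characteristic $0$. The obstruction to identifying them compatibly with $\sigma$
lies in an $\Ext$ group, which vanishes by a variant of Lang's theorem
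(section~\ref{sec.lang}) and a theorem of Gabber and Ramero. Irreducibility is not
a local property, and to reach it we use two valuations at once. This requires a
second ingredient, the absence of $\sigma$-torsion in a module of differentials
(section~\ref{sec.two}). The statements about different primes and about
algorithms then follow from the work of Hrushovski \cite{Hr} and Dor and Hrushovski
\cite{DH} on the Frobenius in equal characteristic.

In section~\ref{sec.examples} we show that the general principle cannot be
improved in two obvious directions. It is false for connected components, for
every $p$, so Theorem~\ref{adlv}(b) uses something special about affine
Deligne-Lusztig varieties. And in contrast with the theorem of Ax and Kochen, the
bound on $p$ must depend on $n$. Our bound in Theorem~\ref{adlv} likewise depends
on $\Xi$, $b$ and $b'$. We do not know whether it can be chosen to depend only on
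$G$, and we prove nothing about cohomology.

\subsection{Notation}\label{notation}
A local field $F$ always comes with a uniformizer $\pi$. For a perfect
$\mathbb F_q$-algebra $A$ let $W_F(A)$ be
$W(A)\otimes_{W(\mathbb F_q)}\mathcal O_F$ or $A[[\pi]]$, according as $F$ has
characteristic $0$ or $p$. Its elements are the series $\sum[a_j]\pi^j$, and
$\sigma$ raises the $a_j$ to the $q$-th power. We put
$\mathfrak o=W_F(\overline{\mathbb F}_q)$ and $L=\mathfrak o[1/\pi]$. We let
$I\subset G(\mathfrak o)$ be the Iwahori subgroup attached to a Borel subgroup over
$\mathbb Z$, and we represent elements of $\tW$ in $G(\mathbb Z[\pi^{\pm1}])$. The
$\sigma$-conjugacy class of $b$ in $G(L)$ is denoted by $[b]$.

If $q=p^f$ and $p$ is unramified in $E$, the Frobenius class of $q$ is the class of
$\mathrm{Frob}_p^f$. Irreducible and connected components are always geometric. A
difference ring is a ring with an automorphism $\sigma$, and difference subrings
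are stable under $\sigma^{\pm1}$. For such a ring $A$ we write $A[\sigma^{\pm1}]$
for the twisted Laurent polynomial ring, in which $\sigma a=\sigma(a)\sigma$.
Ultraproducts are taken over a non-principal ultrafilter on a countable set of
indices $\nu$. They are therefore $\aleph_1$-saturated: a countable system of
first-order conditions in countably many unknowns is solvable as soon as its finite
subsystems are.

\section{Statement of the main theorem}
\subsection{}
Fix $n\ge1$ and put $R_F(A)=W_F(A)/\pi^n$. Then $R_F$ is a ring scheme over
$\mathbb F_q$, whose underlying scheme is the perfection of $\mathbb A^n$. By a
\emph{family} $Y$ we mean the choice, for each $F$, of a constructible subset
$Y_F\subset R_F^m$ defined over $\mathbb F_q$, where $m$ is independent of $F$. For
$Y_F\subset R_F^a\times R_F^m$ we denote by $Y_u$ the fiber over a geometric point
$u$ of $R_F^a$.

\begin{defn}
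The class of \emph{uniform} families is the smallest one which contains the zero
sets of polynomials in the $\sigma^j(y_i)$ with coefficients in $\mathbb Z[\pi]$,
and is stable under the following operations:
\begin{enumerate}
\item finite unions, complements, products, permutations of coordinates, and images
under coordinate projections;
\item passing from $Y$ to $\{(u,y);\ y\in\overline{Y_u}\}$;
\item passing from $Y$ to the set of $(u,y,z)$ such that $y$ and $z$ lie on a
common irreducible component of $\overline{Y_u}$.
\end{enumerate}
A family is \emph{elementary} if it can be obtained without using \textup{(3)}.
\end{defn}

By the usual spreading out arguments (EGA IV, \S9), these operations preserve
constructibility and commute with extension of the algebraically closed ground
field. We allow $m=0$, in which case a family is just a statement about $F$.

\begin{theorem}\label{main}
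\begin{enumerate}
\item[(a)] Let $Y$ be a uniform family. There is $p_0$ such that, whenever $F$ and
$\tF$ have the same residue field, of characteristic $p>p_0$, the sets $Y_F$ and
$Y_{\tF}$ have the same number of irreducible components of each dimension.
\item[(b)] Let $Y$ be an elementary family. There are $p_0$, a finite Galois
extension $E/\mathbb Q$, and a union $C$ of conjugacy classes in
$\Gal(E/\mathbb Q)$, such that for $p>p_0$ we have $Y_F\ne\emptyset$ if and only if
the Frobenius class of $q$ lies in $C$. One can compute $p_0$, $E$ and $C$ from the
construction of $Y$, and one can decide whether $Y_F\neq\emptyset$ for all $F$.
\end{enumerate}
\end{theorem}

Since $\sigma^r(y)=y$ is an allowed equation, (a) includes the equality of the
numbers of $\mathbb F_{q^r}$-points, for any fixed $r$.

Now let $K\supset\mathbb F_q$ be algebraically closed and let $V$ be a valuation
ring of $K$, possibly equal to $K$. We denote by $\mathcal M_F(K,V)$ the ring
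$R_F(K)$ together with the automorphism $\sigma$, the element $\pi$, and the subring
$R_F(V)$.

\begin{theorem}\label{AKE}
For every first-order sentence $\varphi$ about such structures one can compute $p_0$
with the following property. If $F$ and $\tF$ have the same residue field, of
characteristic $p>p_0$, then for all $(K,V)$ the sentence $\varphi$ holds in
$\mathcal M_F(K,V)$ if and only if it holds in $\mathcal M_{\tF}(K,V)$.
\end{theorem}

\section{A variant of Lang's theorem over valuation rings}\label{sec.lang}
\subsection{}
Let $K$ be an algebraically closed difference field, and let $V$ be a valuation ring
of $K$ with $\sigma V=V$. We consider the following conditions.
\begin{enumerate}
\item[(L1)] For $c\in V$, the maps $y\mapsto\sigma(y)-cy$ and
$y\mapsto c\sigma(y)-y$ from $V$ to $V$ are surjective.
\item[(L2)] Every bijective $\sigma$-linear endomorphism of $K^d$, $d\ge1$, has a
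non-zero fixed vector.
\end{enumerate}
Both hold when $\sigma$ is the $q$-th power map. Indeed, a polynomial over $V$ with
non-constant reduction has a root in $V$, and (L2) is Lang's theorem. Being
first-order, they pass to ultraproducts and to elementary substructures.

\begin{prop}\label{lang}
Assume that $(K,V,\sigma)$ is $\aleph_1$-saturated and satisfies \textup{(L1)} and
\textup{(L2)}. Let $(K_1,V_1)$ be a countable elementary substructure, and put
$D=V_1[\sigma^{\pm1}]$. If $M$ is a countable left $D$-module which is torsion-free
over $V_1$, then $\Ext^1_D(M,V)=0$.
\end{prop}

\begin{proof}
We begin with a general remark:
\begin{equation}\label{fg}
\begin{gathered}
\Ext^1_D(M,V)=0 \text{ as soon as } \Ext^1_D(M',V)=0\\
\text{for all finitely generated } M'\subset M.
\end{gathered}
\end{equation}
Indeed, choose a set-theoretic section of a given extension of $M$ by $V$. Correcting
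it to a $D$-linear one means solving countably many linear difference equations in
unknowns $y_m\in V$, $m\in M$. Any finite number of these involve only a finitely
generated submodule, so saturation applies.

Let $\mathfrak m$ be the maximal ideal of $V_1$. Put $D_K=K_1[\sigma^{\pm1}]$ and
$M_K=K_1\otimes_{V_1}M$. The ring $D_K$ is a left and right principal ideal domain,
so its modules have a rank. Call $d\in D$ \emph{primitive} if $d\notin\mathfrak mD$.
Since $D/\mathfrak mD$ is a domain, products of primitive elements are primitive.
Every non-zero element of $D_K$ has the form $ad_0$ with $a\in K_1^\times$ and $d_0$
primitive, and it lies in $D$ exactly when $a\in V_1$.

Suppose first that $\dim_{K_1}M_K=1$. By \eqref{fg} we may assume that $M$ is
finitely generated. Then $M=Dm$, because of any two elements of $M$ one is a
$V_1$-multiple of the other. Write $\sigma m=cm$, and let $u$ be $\sigma-c$ if
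$c\in V_1$ and $c^{-1}\sigma-1$ otherwise. As $u$ is primitive, the annihilator
$D\cap D_Ku$ of $m$ equals $Du$. Hence $\Ext^1_D(M,V)=V/uV$, which vanishes by (L1).

Next suppose that $1<\dim_{K_1}M_K<\infty$. By (L2) there is a $\sigma$-stable line
$\ell\subset M_K$. Both $M\cap\ell$ and $M/(M\cap\ell)$ are torsion-free over $V_1$,
and we conclude by induction on the dimension.

In general we may assume that $M$ is generated by $m_1,\dots,m_r$, and we use
induction on the rank of $M_K$. If the rank is $0$, then $M_K$ is finite dimensional
and we are done. Otherwise we claim that some generator $m$ satisfies
$d_0m\notin\mathfrak mM$ for all primitive $d_0$. If not, the $m_i$ satisfy $r$
relations whose matrix $U$ is congruent modulo $\mathfrak m$ to a diagonal matrix with
non-zero diagonal entries. A left dependence $vU=0$ over $D_K$ could be scaled so that
$v\in D^r\setminus\mathfrak mD^r$, and this is impossible modulo $\mathfrak m$. So the
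relations are independent and $M_K$ has rank $0$, a contradiction.

For such $m$ the module $Dm$ is free. Moreover $M/Dm$ is torsion-free over $V_1$. To
see this, suppose $cm'=ad_0m$ with $c\ne0$ and $d_0$ primitive. We cannot have
$c/a\in\mathfrak m$, so $a/c\in V_1$ and $m'\in Dm$. The induction hypothesis applies
to $M/Dm$, and the result follows.
\end{proof}

We will apply this to modules of differentials, by means of the following theorem of
Gabber and Ramero \cite[Theorems 6.5.8 and 6.5.20]{GR}. Here $\mathbb L$ is the
cotangent complex.

\begin{theorem}\label{GR}
Let $K_0\subset K_1$ be an extension of valued fields with valuation rings
$V_0\subset V_1$, and assume that $K_0$ is algebraically closed. Then
$H_1(\mathbb L_{V_1/V_0})=0$, and $\Omega_{V_1/V_0}$ is a torsion-free $V_1$-module.
\end{theorem}

\section{The case of two valuations}\label{sec.two}
\subsection{}\label{two.setting}
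Let $q_\nu$ be prime powers whose characteristics tend to infinity. For each $\nu$ let
$k_\nu\subset K_\nu$ be algebraically closed fields containing $\mathbb F_{q_\nu}$,
and let $V'_\nu\neq V''_\nu$ be valuation rings of $K_\nu$ of rank one, containing
$k_\nu$ and having $k_\nu$ as residue field. Denote the ultraproducts by $k$, $K$,
$V'$, $V''$, and put $V=V'\cap V''$. These are difference rings containing
$\mathbb Q$. Let $(k_1,K_1,V_1',V_1'')$ be a countable elementary substructure, and put
\[
V_1=V_1'\cap V_1'',\qquad D=V_1[\sigma^{\pm1}],\qquad D_K=K_1[\sigma^{\pm1}].
\]
Recall that $V_1'$ and $V_1''$ are the localizations of $V_1$ at its two maximal ideals.

Proposition~\ref{lang} has no reason to hold for $V$: an equation with finitely many
solutions may have one in $V'$ and another in $V''$, but none in both. The aim of this
section is to show that the equations we need do not behave in this way.

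Let $T\subset\Omega_{K/k_1}$ be a finite dimensional $K$-subspace. By a \emph{field of
definition} of $T$ we mean an algebraically closed field $A$ with
$k_1\subset A\subset K$ such that $T$ is spanned by $T\cap\Omega_{A/k_1}$. There are
such fields of finite transcendence degree over $k_1$. The next proof is modeled on the
canonical base arguments of stability theory.

\begin{lemma}\label{fod}
There is only one field of definition of minimal transcendence degree over $k_1$.
\end{lemma}

\begin{proof}
Among all pairs $(A,B)$ of such minimal fields choose one for which $e=\trdeg(AB/A)$ is
maximal. We must show that $e=0$. Since $K$ has infinite transcendence degree over $k_1$,
there is $\tau\in\Aut(K/A)$ such that $B'=\tau(B)$ is algebraically independent from $AB$
over $A$. As $\tau$ preserves $T$, the field $B'$ is again a minimal field of definition.
Therefore
\[
e\ge\trdeg(BB'/B)\ge\trdeg(ABB'/AB)=\trdeg(AB'/A)=e.
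\]
Thus a transcendence basis of $B'/k_1$ has the same locus over $A$, over $B$, and over
the algebraic closure of $AB$. This locus is then defined over $C=A\cap B$. Note that
$C\subset B'$. It follows that $A$ and $B'$ are algebraically independent over $C$, and
hence
\[
T\subset K\Omega_{A/k_1}\cap K\Omega_{B'/k_1}=K\otimes_C\Omega_{C/k_1}.
\]
As a subspace of the right hand side, $T$ is defined over $A$ and over $B$, hence over
$C$. By minimality $A=C=B$.
\end{proof}

\begin{prop}\label{torsionfree}
The $D_K$-module $\Omega_{K_1/k_1}$ is torsion-free.
\end{prop}

\begin{proof}
Let $\omega$ be a torsion element. The $K$-span $T$ of the $\sigma^j\omega$,
$j\in\mathbb Z$, is finite dimensional. Let $C$ be its minimal field of definition. By
Lemma~\ref{fod}, $C$ is stable under $\sigma$ and under $\Aut(K/K_1)$. Since $C$ has
finite transcendence degree, the second property gives $C\subset K_1$. The first shows
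that every $c\in C$ satisfies an equation $P(c,\sigma c,\dots,\sigma^dc)=0$, with $P$ a
non-zero polynomial over $k_1$. For almost all $\nu$ the polynomial
$P_\nu(X,X^{q_\nu},\dots,X^{q_\nu^d})$ is non-zero, because $q_\nu>\deg P$. So
$c_\nu\in k_\nu$, and $c\in k\cap K_1=k_1$. Thus $C=k_1$ and $T=0$.
\end{proof}

\begin{cor}\label{twolang}
We have $H_1(\mathbb L_{V_1/k_1})=0$ and $\Ext^1_D(\Omega_{V_1/k_1},V)=0$.
\end{cor}

\begin{proof}
The cotangent complex commutes with localization. So Theorem~\ref{GR} gives the first
statement, and shows that $\Omega_{V_1/k_1}$ embeds in $\Omega_{K_1/k_1}$. By the argument
for \eqref{fg} it is enough to treat a finitely generated submodule $M=D^m/N$. We must
extend a given $D$-linear map $\lambda:N\to V$ to $D^m$.

By Proposition~\ref{torsionfree}, $K_1\otimes_{V_1}M$ is a free $D_K$-module, say of rank
$r$. Hence the extensions of $\lambda$ to a map $D^m\to K$ are the points
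$y+\Phi(z)\in K^m$, $z\in K^r$, for some $y\in K^m$ and some matrix $\Phi$ over $D_K$.
Applying Proposition~\ref{lang} to $V_1'\otimes_{V_1}M$, we see that one of these points
lies in $(V')^m$. The set of $z$ for which this happens is open in the topology of $V'$,
since $\sigma^{\pm1}$ are continuous. The same is true for $V''$. Weak approximation holds
for $V'_\nu$ and $V''_\nu$, hence for $V'$ and $V''$, so the two open sets meet. This gives
an extension with values in $V$.
\end{proof}

\section{Comparison of thickenings}
\subsection{The method of successive approximations}
Let $A$ be a difference ring containing $\mathbb Q$. A \emph{thickening} of $A$ is a flat
$\mathbb Q[\pi]/\pi^n$-algebra $R$, with an automorphism $\sigma$ fixing $\pi$ and an
identification of difference rings $R/\pi=A$. Flatness means that the kernel of $\pi$ is
$\pi^{n-1}R$, and it gives identifications $\pi^jR/\pi^{j+1}R=A$ for $j<n$. For example,
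an ultraproduct of rings $R_{F_\nu}(A_\nu)$, with residue characteristics tending to
infinity, is a thickening of the ultraproduct of the $A_\nu$.

A \emph{subthickening} is a difference $\mathbb Q[\pi]$-subalgebra $R_0$ such that
$R_0\cap\pi^jR=\pi^jR_0$ for all $j$. It is a thickening of its image in $A$. Elementary
substructures are subthickenings. If $A_0\subset A$ and $R_0$ is a thickening of $A_0$, a
\emph{morphism} $R_0\to R$ is a homomorphism of difference $\mathbb Q[\pi]$-algebras which
induces the inclusion modulo $\pi$. Looking at the graded pieces, one sees that a morphism
is an isomorphism onto a subthickening.

\begin{prop}\label{extend}
Let $V_0\subset V_1\subset V$ be difference rings containing $\mathbb Q$. Put
$D=V_1[\sigma^{\pm1}]$, and assume that $H_1(\mathbb L_{V_1/V_0})=0$ and
$\Ext^1_D(\Omega_{V_1/V_0},V)=0$. Let $R_0\subset R_1$ be thickenings of $V_0\subset V_1$,
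and let $\tR$ be a thickening of $V$. Then every morphism $f:R_0\to\tR$ extends to $R_1$.
\end{prop}

\begin{proof}
Let $P$ be the polynomial ring over $R_0$ in variables $\sigma^jX_r$, for $r\in R_1$ and
$j\in\mathbb Z$. Write $R_1=P/J$ by sending $X_r$ to $r$, and use a bar for reduction modulo
$\pi$. Since $R_1$ is flat over $\mathbb Q[\pi]/\pi^n$, the kernel of $\bar P\to V_1$ is
$\bar J=J/\pi J$. By the assumption on $H_1$ we have an exact sequence of $D$-modules
\[
0\to\bar J/\bar J^2\to\Omega_{\bar P/V_0}\otimes_{\bar P}V_1\to\Omega_{V_1/V_0}\to0,
\]
in which the middle term is free on the $dX_r$.

Sending $X_r$ to any lift of $\bar r\in V$, we obtain an equivariant homomorphism
$g:P\to\tR$ which extends $f$ and satisfies $g(J)\subset\pi\tR$. Suppose that
$g(J)\subset\pi^j\tR$ for some $j$ with $1\le j<n$. Then $g$ maps $\pi J+J^2$ into
$\pi^{j+1}\tR$, and so induces a $D$-linear map
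\[
\lambda:\bar J/\bar J^2\to\pi^j\tR/\pi^{j+1}\tR=V.
\]
By the assumption on $\Ext^1$ we can extend $\lambda$ to the middle term. Subtract from each
$g(X_r)$ an element of $\pi^j\tR$ representing $\lambda(dX_r)$. By Taylor's formula the new
homomorphism maps $J$ into $\pi^{j+1}\tR$. After $n-1$ steps we have $g(J)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{AKE}}\label{proofAKE}
Consider the first-order theory $\mathcal T$ of the following data: a triple $(K,V,\sigma)$
satisfying (L1) and (L2), with $K$ algebraically closed and $\mathbb Q\subset V$, and two
pairs $R^+\subset R$ and $\tR^+\subset\tR$ of thickenings of $V\subset K$. The axioms can be
listed effectively. Apart from those saying that the primes are invertible, they hold for
$\mathcal M_F(K,V)$ and $\mathcal M_{\tF}(K,V)$. We will show that $(R,R^+,\sigma,\pi)$ and
$(\tR,\tR^+,\sigma,\pi)$ are elementarily equivalent in every model. By the completeness
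theorem we can then search for a formal proof from $\mathcal T$ that $\varphi$ holds in one if
and only if it holds in the other. We take for $p_0$ the largest prime inverted in that proof.

We may assume that the model is $\aleph_1$-saturated. Let $\mathcal I$ be the set of morphisms
$f:R_0^+\to\tR^+$, where $R_0^+\subset R^+$ is a countable subthickening of $V_0=V\cap K_0$,
for some algebraically closed difference subfield $K_0\subset K$. This set is non-empty. Indeed
$\overline{\mathbb Q}\subset V$ lifts uniquely, and therefore equivariantly, to $R^+$ and to
$\tR^+$, and we can take $R_0^+=\overline{\mathbb Q}[\pi]$.

Inverting the elements that are non-zero modulo $\pi$, we extend $f$ to a subthickening
$R_0\subset R$ of $K_0$, which we denote by $\dom f$. Since $K_0\cap V=V_0$, induction on the
graded pieces gives $R_0\cap R^+=R_0^+$, and similarly for the image. So $f$ is an isomorphism
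between substructures of $(R,R^+,\sigma,\pi)$ and $(\tR,\tR^+,\sigma,\pi)$.

Given $r\in R$, choose a countable elementary substructure of the model containing $r$ and
$R_0^+$. By Theorem~\ref{GR} and Proposition~\ref{lang}, the hypotheses of
Proposition~\ref{extend} hold for its valuation ring $V_1$. Hence $f$ has an extension in
$\mathcal I$ whose domain contains $r$. The same applies to $f^{-1}$. Thus $\mathcal I$ is a
back-and-forth system, and the two structures are elementarily equivalent. \qed

\section{Proof of Theorem \ref{main}}
\subsection{Invariance of uniform families}
Let $F_\nu$ and $\tF_\nu$ be local fields with the same residue field $\mathbb F_{q_\nu}$, of
characteristic tending to infinity, and let $k_\nu\supset\mathbb F_{q_\nu}$ be algebraically
closed. We write $k$, $R(k)$, $\tR(k)$, $Y(k)$, $\tY(k)$ for the ultraproducts of the $k_\nu$,
$R_{F_\nu}(k_\nu)$, $R_{\tF_\nu}(k_\nu)$, $Y_{F_\nu}(k_\nu)$, $Y_{\tF_\nu}(k_\nu)$, and we use
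similar notation for other rings. Let $\mathcal I(k)$ be the back-and-forth system
of~\ref{proofAKE} for $V=K=k$.

\begin{prop}\label{invariance}
Let $Y$ be a uniform family. For all such data, all $f\in\mathcal I(k)$, and all tuples $y$ in
$\dom f$, we have $y\in Y(k)$ if and only if $f(y)\in\tY(k)$.
\end{prop}

\begin{proof}
We use induction on the construction of $Y$. The statement is clear for zero sets. It is
preserved by the operations (1), where for projections we use the back-and-forth property.
Operation (2) is the case $y=z$ of operation (3). So we assume the statement for $Y$, and we
consider $u,y,z$ in $\dom f$ such that $y_\nu$ and $z_\nu$ lie on a common component of
$\overline{Y_{u_\nu}}$ for almost all $\nu$. By symmetry it suffices to prove the same for
$f(u),f(y),f(z)$.

By Bertini's theorem, any finite subset of an irreducible variety of positive dimension lies on
an irreducible curve. So there is such a curve through $y_\nu$ and $z_\nu$ whose generic point
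$\eta_\nu$ lies in $Y_{u_\nu}$. Let $K_\nu$ be an algebraic closure of its function field, and
let $V'_\nu$ and $V_\nu''$ be valuation rings of $K_\nu$ centered at $y_\nu$ and $z_\nu$. We can
choose them distinct even if $y_\nu=z_\nu$, since a place of a curve has more than one extension
to $K_\nu$. (If the component is a point, we take $\eta_\nu$ to be that point, and we use two
valuations on the algebraic closure of $k_\nu(X)$.) We are now in the situation
of~\ref{two.setting}. The residue maps of $V'$ and $V''$ induce $\rho',\rho'':R(V)\to R(k)$, and
we have a tuple $\eta$ in $R(V)$ with
\[
(u,\eta)\in Y(K),\qquad\rho'(\eta)=y,\qquad\rho''(\eta)=z.
\]

Choose a countable elementary substructure of all these data which contains $\eta$ and $\dom f$.
Denote its rings by $R_1(k)\subset R_1(V)\subset R_1(K)$. As in~\ref{proofAKE}, we first extend
$f$ to a morphism $R_1(k)\to\tR(k)$. By Corollary~\ref{twolang} and Proposition~\ref{extend}, we
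can extend it further to $g:R_1(V)\to\tR(V)$. Localizing, we obtain an element $g$ of
$\mathcal I(K)$. The induction hypothesis, applied to the fields $K_\nu$, gives
$(f(u),g(\eta))\in\tY(K)$.

It remains to identify the specializations of $g(\eta)$. Let $\mathfrak m'$ be the maximal ideal
of $V'$. We claim that
\begin{equation}\label{kernel}
\ker\rho'=\{a^nc;\ a,c\in R(V),\ \bar a\in\mathfrak m'\},
\end{equation}
and likewise in $\tR(V)$. It is enough to check this for each $\nu$. If $\bar a\in\mathfrak m'$,
then $\rho'(a)$ is divisible by $\pi$, so $\rho'(a)^n=0$. Conversely, an element of the kernel is
$\sum[c_j]\pi^j$ with all $c_j\in\mathfrak m'$. It is divisible by $[e]^n$, where
$e\in\mathfrak m'$ has sufficiently small positive valuation and is a unit in $V''$.

By \eqref{kernel} and elementarity, each coordinate of $\eta-y$ has the form $a^nc$ with
$a,c\in R_1(V)$ and $\bar a\in\mathfrak m'$. Since $g$ is the identity modulo $\pi$, it follows
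that $\rho'(g(\eta))=f(y)$. In the same way $\rho''(g(\eta))=f(z)$. So for almost all $\nu$ the
Zariski closure of $g(\eta)_\nu$ over $k_\nu$ is an irreducible subset of the closure of
$\tY_{f(u)_\nu}$ which contains $f(y)_\nu$ and $f(z)_\nu$.
\end{proof}

\subsection{Counting components}
Filter $R_F^m$ by subgroups $0=H_0\subset H_1\subset\dots\subset H_{mn}=R_F^m$, each a product of
ideals $\pi^eR_F$, with one-dimensional quotients $H_j/H_{j-1}$. On $k$-points these quotients are
identified with $k$, compatibly with all $f\in\mathcal I(k)$.

\begin{lemma}\label{dimension}
If $Y$ is uniform \textup(respectively, elementary\textup), then so is $\{u;\ \dim Y_u\ge d\}$.
\end{lemma}

\begin{proof}
Suppose that $Y_u$ is stable under translation by $H_{j-1}$. Let $Y^1_u$ be the set of $y\in Y_u$
such that $Y_u\cap(y+H_j)$ is dense in $y+H_j$, and let $Y^0_u$ be its complement in $Y_u$. These
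are obtained from $Y$ by operations (1) and (2). A constructible subset of a line is finite or
cofinite, so
\[
\dim Y_u=\max\{\dim(Y_u^1+H_j),\ \dim(Y_u^0+H_j)-1\}.
\]
The lemma follows by descending induction on $j$, the case of sets stable under $H_{mn}$ being
trivial.
\end{proof}

We now prove part (a) of the theorem. If it fails, then for some $d$ we can choose $F_\nu,\tF_\nu$
as above such that the numbers of components of dimension $d$ differ for every $\nu$. Say that two
points are \emph{linked} if they lie on a common component of $\overline Y$. A point
$y\in\overline Y$ lies on only one component if and only if any two points linked to $y$ are linked
to each other. By Lemma~\ref{dimension}, the points that lie on only one component, and for which
that component has dimension $d$, form a uniform family $Z$. Being linked is a uniform equivalence
relation on $Z$, and we have to count its classes.

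By a \emph{weight} we mean a function $w$ on $Z(k)$ that comes from $\mathbb Q$-valued functions on
the sets of classes of the $Z_{F_\nu}$. Its values lie in the ultrapower of $\mathbb Q$. Let
$\Sigma_j(c,w)$ be the sum of $w$ over the classes meeting $c+H_j$, computed for each $\nu$. We use
the same notions for $\tF_\nu$. Say that $w$ and $\widetilde w$ \emph{match over} $f$ if
$w(y)=\widetilde w(g(y))$ for all $g\in\mathcal I(k)$ extending $f$ and all $y\in Z(k)$ in $\dom g$.
We claim that in this case
\begin{equation}\label{count}
\Sigma_j(c,w)=\Sigma_j(f(c),\widetilde w)\qquad\text{for all $c$ in $\dom f$}.
\end{equation}
Taking $j=mn$ and $w=\widetilde w=1$ then gives the desired contradiction.

For $j=0$ the claim follows from Proposition~\ref{invariance}. Let $j>0$. For $y\in Z(k)$ let
$S(y)\subset k=H_j/H_{j-1}$ be the set of images of $z-c$, where $z\in c+H_j$ is linked to $y$ and
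lies in $Z(k)$. Define $\widetilde S$ in the same way, using $f(c)$. Proposition~\ref{invariance}
and the back-and-forth property give $S(y)=\widetilde S(g(y))$ for $g$ extending $f$. For each $\nu$
these sets are finite or cofinite. Define $w_\infty$ to be $w$ where $S$ is cofinite, and $0$
elsewhere. Define $w_0$ to be $w/|S|$ where $S$ is finite and non-empty, and $0$ elsewhere. Then
$w_\infty$ and $\widetilde w_\infty$ match over $f$, and so do $w_0$ and $\widetilde w_0$.

For each $\nu$ there are only finitely many classes. So we can choose $v_\infty\in k$ lying in all
the cofinite sets $S$ and $\widetilde S$. For $v\in k$ let $c_v\in c+H_j$ be such that $c_v-c$ has
image $v$. Then
\[
\Sigma_j(c,w)=\Sigma_{j-1}(c_{v_\infty},w_\infty)+\sum_{v\in k}\Sigma_{j-1}(c_v,w_0),
\]
where the last sum is finite for each $\nu$. There is a similar formula for $\widetilde w$. For any
$v\in k$ we can extend $f$ so that its domain contains $c_v$, and by induction the corresponding terms
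of the two formulas agree. This holds for all $v$ in the ultraproduct $k$. By \L o\'s's theorem, for
almost all $\nu$ it holds for all $v\in k_\nu$. This proves \eqref{count}. \qed

\subsection{Dependence on $q$}
A \emph{Frobenius valued field} is an algebraically closed, non-trivially valued field $(K,V)$ of
characteristic $p>0$, equipped with $\sigma:y\mapsto y^q$ for some power $q$ of $p$. We need two
results from \cite{DH} (see the abstract, and the main theorem and its corollary in the introduction),
which build on \cite{Hr,Az}.
\begin{enumerate}
\item[(DH1)] The set of sentences true in all Frobenius valued fields is decidable.
\item[(DH2)] Two ultraproducts of Frobenius valued fields, both of characteristic $0$, are elementarily
equivalent if the restrictions of $\sigma$ to $\overline{\mathbb Q}$ are conjugate.
\end{enumerate}

We now prove part (b). Let $(K,V)$ be a Frobenius valued field. The sets $y+cR_F(V)^m$, with
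$c\in R_F(K)^\times$, form a basis of neighborhoods of $y$ for the valuation topology on
$R_F(K)^m=K^{nm}$. The closure of a constructible set in this topology is its Zariski closure. Hence an
elementary family is defined in $\mathcal M_F(K,V)$ by a formula independent of $F$, and
$Y_F\ne\emptyset$ is expressed by a sentence $\varphi$. For large $p$, Theorem~\ref{AKE} allows us to
replace $F$ by $\mathbb F_q((t))$. Then $\varphi$ becomes a sentence $\psi$ about $(K,V,\sigma)$.

Suppose that no $p_0$ and $E$ exist. Let $E_\nu$ be an increasing sequence of finite Galois extensions
exhausting $\overline{\mathbb Q}$. We can find $q_\nu$ and $q'_\nu$, of characteristics greater than
$\nu$ and unramified in $E_\nu$, which have the same Frobenius class in $\Gal(E_\nu/\mathbb Q)$, and such
that $\psi$ holds for $q_\nu$ but not for $q'_\nu$. The two ultraproducts contradict (DH2). So $p_0$, $E$
and $C$ exist.

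For large $p$, the Frobenius class of $q$ is expressed by a sentence about the action of $\sigma$ on the
roots of a polynomial. So by (DH1) we can test any candidate $(p_0,E,C)$, and we find a correct one by
enumeration.

Finally fix $p$. Expanding $p$ in powers of $\pi$ gives $a_1,\dots,a_{n-1}\in\mathbb F_q$ such that
\[
R_F(K)=W_n(K)[\pi]/\bigl(\pi^n,\ p-\textstyle\sum_j[a_j]\pi^j\bigr),
\]
and similarly for $V$. Every such tuple arises from some $F$. So $\mathcal M_F(K,V)$ is interpretable in
$(K,V,\sigma)$, uniformly in $F$, with parameters $a_j$ that range over the fixed field of $\sigma$. By
(DH1) we can decide whether $\varphi$ holds for all $F$ of residue characteristic $p$. Doing this for each
$p\le p_0$ completes the proof. \qed

\section{Consequences for affine Deligne-Lusztig varieties}
\subsection{Bounded subsets of $G(L)$}\label{records}
Fix a closed embedding $G\subset GL_N$ over $\mathbb Z$. Let $\Gamma_r\subset GL_N(\mathfrak o)$ be the
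principal congruence subgroup of level $r\ge1$, and put $G_r=\Gamma_r\cap G(L)$. Consider sets
$A\subset G(L)$, given for all $F$, which are right $G_r$-invariant, and on which $\pi^ag$ and
$\pi^ag^{-1}$ are integral. Here $a$ and $r$ are independent of $F$. The \emph{record} of $A$ is the image
of $\pi^aA\Gamma_r$ in $M_N(\mathfrak o/\pi^n)$. We call $A$ elementary if its record is an elementary
family. The same terminology applies to subsets of $G(L)/I$, and to relations. We always take $a$, then
$r$, then $n$ large enough for the finitely many sets under discussion; suitable values are easily
computed.

Each double coset $IxI$ is elementary, because by smoothness the image of $I$ in $G(\mathfrak o/\pi^n)$ is
given by the obvious equations. For bounded $g,g'\in G(L)$, the condition $g^{-1}b\sigma(g')\in IxI$ is
elementary as well. Indeed it holds if and only if $b\sigma(g')$ is congruent to some $gixi'$, with
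$i,i'\in I$, modulo a sufficiently high power of $\pi$. The same applies to other conditions on relative
position.

Records also reflect the topology. Let $\mathcal A_d\subset M_N(\mathfrak o)$ be the set of matrices whose
determinant has valuation $d$. The maps from $\mathcal A_d$ onto its truncation modulo $\pi^n$, and onto
the closed subset $\mathcal A_d/\Gamma_r$ of $GL_N(L)/\Gamma_r$, are open. For $n\ge r+d$ the second
factors through the first, and the fibers of the resulting map are irreducible of dimension
$N^2(n-r)-Nd$. Furthermore $G(L)/G_r$ is closed in $GL_N(L)/\Gamma_r$, and it is a fiber bundle over
$G(L)/I$ with fiber $I/G_r$. Therefore, for each value of $d$, passing to records is compatible with
closures and irreducible components, and it shifts dimensions by a constant independent of $F$. In
particular, closures of elementary sets are elementary.

Theorem~\ref{main}(a) now applies directly to affine Deligne-Lusztig varieties of higher level.

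\begin{cor}\label{deep}
Let $b,x\in G(\mathbb Z[\pi^{\pm1}])$, $y\in\tW$ and $r\ge1$. If $p$ is large, the number of irreducible
components of each dimension of
\[
\{g\in IyI;\ g^{-1}b\sigma(g)\in G_rxG_r\}/G_r
\]
depends on $F$ only through $q$.
\end{cor}

\subsection{The reduction method}
The varieties $X_x(b)$ are usually unbounded, and to handle them we use the reduction of Deligne and
Lusztig. We recall what is needed from \cite{GH,HN,He}; see also \cite{HNY}. The arguments are the same in
mixed and equal characteristic.

An element $x\in\tW$ is \emph{straight} if $\ell(x^j)=j\ell(x)$ for all $j\ge0$. Every class $[b]$ contains
a straight element, and for $b\in\tW$ one can be computed independently of $F$. So we assume that $b$ is
straight. Then $IbI\subset[b]$.
\begin{enumerate}
\item[(R1)] Let $s$ be a simple affine reflection with $sxs\ne x$ and $\ell(sxs)\le\ell(x)$. If the lengths
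are equal, there is a universal homeomorphism $X_x(b)\to X_{sxs}(b)$. Otherwise $X_x(b)$ is the disjoint
union of a closed subset which is an $\mathbb A^1$-bundle over $X_{sxs}(b)$, and an open subset which is a
$\mathbb G_m$-bundle over $X_{sx}(b)$, up to universal homeomorphism. These maps are $J_b$-equivariant. They
send $gI$ to the unique $g'I$ such that $g^{-1}g'\in IsI$ and either $(g')^{-1}b\sigma(g)\in IsxI$ (if
$sx<x$) or $g^{-1}b\sigma(g')\in IxsI$ (if $sx>x$).
\item[(R2)] Any $x$ can be transformed, by conjugations by simple reflections that do not increase the
length, into an element $ux_0$ of minimal length in its conjugacy class. Here $x_0$ is straight,
$u\in W_J$ for a set $J$ of simple reflections with $W_J$ finite, and $x_0$ normalizes $J$ and is minimal in
$W_Jx_0$.
\item[(R3)] The variety $X_{ux_0}(b)$ is empty unless $x_0$ and $b$ are conjugate in $\tW$. The variety
$X_{ux_0}(x_0)$ is a disjoint union of $J_{x_0}$-translates of a classical Deligne-Lusztig variety of
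dimension $\ell(u)$ in $IW_JI/I$. The group $J_{x_0}$ is transitive on its irreducible components.
\end{enumerate}

\subsection{Proof of Theorem \ref{adlv}}
Applying (R1) and (R2) repeatedly, we write each $X_x(b)$, and hence $X$, as a finite disjoint union of
non-empty, locally closed, $J_b$-stable pieces $X_\gamma$. Each piece is an iterated fibration, with
irreducible fibers, over one of the varieties in (R3). The index set and the dimensions of the pieces do not
depend on $F$. The irreducible components of $X_\gamma$ are disjoint, and they are the $J_b$-translates of one
of them, say $Z_\gamma$.

Each step in (R1) moves an alcove to an adjacent one. So by (R3) we can choose all $Z_\gamma$ inside a finite
union $B$ of Schubert varieties that is independent of $F$. We can then choose a second such union $B'$ which
contains every translate of $Z_\gamma$ whose closure meets $B$. Membership in $X_\gamma$ is expressed by the
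existence of a chain of adjacent alcoves having prescribed relative positions with their images under
$b\sigma$. Hence $X_\gamma\cap B'$ is elementary. In the same way, any bounded set meets the closures of only
finitely many translates of $Z_\gamma$. It follows that
\[
\overline{X_\gamma}\cap B=\overline{X_\gamma\cap B'}\cap B,
\]
and this set is elementary too.

Since $X_\delta=J_b\cdot(X_\delta\cap B)$, the statements
\begin{equation}\label{atoms}
\dim(\overline{X_\gamma}\cap X_\delta)\ge d\qquad\text{and}\qquad
X_\delta\subset\textstyle\bigcup_{\gamma\in S}\overline{X_\gamma},
\end{equation}
where $S$ is any set of indices, can be tested inside $B$. By Lemma~\ref{dimension} they are elementary, so
Theorem~\ref{main}(b) applies to each of them. Only finitely many values of $d$ matter.

The statements \eqref{atoms} clearly determine (c). The closure of $Z_\delta$ in $X$ is an irreducible
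component of $X$ if and only if $X_\delta\not\subset\overline{X_\gamma}$ for all $\gamma\ne\delta$. Every
$J_b$-orbit of components arises in this way from exactly one $\delta$. This gives (a).

The $J_b$-orbits of connected components of $X$ correspond to the minimal non-empty $J_b$-stable open and
closed subsets. Any $J_b$-stable open and closed subset is a union of pieces. So the orbits correspond to the
connected components of the graph on the indices in which $\gamma$ and $\delta$ are joined when
$\overline{X_\gamma}\cap X_\delta\ne\emptyset$. This gives (b).

Finally, an element $g\in IxI$ lies in $[b]$ if and only if $hg\sigma(h)^{-1}\in IbI$ for some $h$ with
$hI\in B$. Here we use that $B$ meets every $J_b$-orbit in $X_x(b)$, and that $IbI\subset[b]$. So
$[b]\cap IxI$ is elementary, and the same argument applies to $[b']\cap Ix'I$. By~\ref{records} the statements
in (d) are elementary.

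We have used Theorem~\ref{main}(b) finitely many times. We take the largest of the bounds $p_0$ and the
compositum of the fields $E$. Every answer in (a)--(d) is a computable Boolean combination of elementary
statements, and so the assertions about algorithms follow as well. \qed

\section{Examples}\label{sec.examples}
\subsection{Connected components}
Theorem~\ref{main}(a) does not extend to connected components. Take $n=2$ and consider the elementary family
\[
Y=\{(\lambda a,\ \lambda,\ (1-\lambda)a');\ \lambda\in R_F,\ \sigma(a)=a,\ a'\in\{a,a+1\}\}.
\]
It is a finite union of closed irreducible subsets, indexed by the pairs $(a,a')$. One of $\lambda$ and
$1-\lambda$ is always a unit. Hence two of these subsets meet if and only if they have the same $a$ or the same
$a'$. So the connected components of $Y_F$ correspond to the orbits of $a\mapsto a+1$ on $\mathcal O_F/\pi^2$.
There is one for $\mathbb Q_p$, and there are $p$ for $\mathbb F_p((t))$.

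\subsection{Dependence on the level}
In the theorem of Ax and Kochen a single bound on $p$ works modulo all powers of $\pi$. For closure relations
this is false, even in the absence of $\sigma$. Define subsets of $R_F^3$ by
\begin{align*}
A&=\{(a,c,y);\ a,c,y\text{ are units and }y^3=ac^3\},\\
B&=\{(a,c,y);\ a\in\pi R_F^\times,\ c^3\ne0,\ ac^3=0,\ y=0\}.
\end{align*}
These definitions do not mention $n$.

\begin{prop}
Let $p\equiv1\pmod 3$ and $n=p$. Then $\overline A$ meets $B$ for $F=\mathbb F_p((t))$, but not for
$F=\mathbb Q_p$.
\end{prop}

\begin{proof}
Put $i=(p-1)/3\ge2$, and note that $c$ has valuation $i$ on $B$. In equal characteristic take $a=\pi-e^3$,
$c=a^i$ and $y=-e^p$, with $e\in\overline{\mathbb F}_p$. This point lies in $A$ for $e\ne0$, and in $B$ for
$e=0$.

Suppose that $\overline A$ meets $B$ for $\mathbb Q_p$. Then there are a complete algebraically closed valued
field of rank one, with valuation ring $V$ and residue field $k$, and $a,c,y\in W(V)$, giving a point whose
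generic fiber is in $A$ and whose special fiber is in $B$. The element $a$ is primitive of degree one. So it is
a unit times $p-e^3$, where $e$ is the Teichm\"uller lift of a non-zero element of the maximal ideal
\cite[\S2.2]{FF}. Units of $W(V)$ are cubes, and after changing $c$ we may assume that $a=p-e^3$.

Let $S=W(V)[z]/(z^3-a)$ and $\ell=z+e$. Then $\ell$ divides $p$, so it is not a zero divisor, and $S/\ell=V$ is
a domain. Let $\omega\in\mathbb Z_p$ be a primitive cube root of unity. The product of the three elements
$cz-\omega^jy$ is divisible by $\ell^p$. At most one of them is divisible by $\ell$, because $y$ is non-zero in
$V$. Hence $cz-\omega^jy=\ell^pw$ for some $j$ and some $w=w_0+w_1z+w_2z^2$.

In the discrete valuation ring $W(k)[p^{1/3}]$, where $z$ is a uniformizer, both $cz-\omega^jy$ and $\ell^p$ have
valuation $p$. So $w_0$ is a unit. Write $\ell^p=A_0+A_1z+A_2z^2$, with $A_j\in\Lambda=\mathbb Z_p[[e]]$.
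Comparing coefficients of $z^2$ gives $A_2\in(A_0,A_1)W(V)$. Now $W(V)$ is faithfully flat over $\Lambda$, since
it is complete for the ideal generated by the regular sequence $p,e$. Therefore $A_2\in(A_0,A_1)\Lambda$.

Filter $\Lambda$ by giving $e$ degree $1$ and $p$ degree $3$. The associated graded ring is $\mathbb F_p[e,a]$,
and the initial form of $p$ is $a+e^3$. For $0<j<p$ we have
$\frac1p\binom pj\equiv(-1)^{j-1}/j\pmod p$. So the initial forms of $A_0$, $A_1$ and $A_2$ are
\[
e^p,\qquad a^i,\qquad(a+e^3)\sum_{\substack{0<j<p\\ j\equiv2\ (3)}}\frac{(-1)^{j-1}}{j}\,e^{p-j}a^{(j-2)/3}.
\]
The first two form a regular sequence, and so they generate the initial ideal of $(A_0,A_1)$. In the third, the
monomial $e^{p-2}a$ has coefficient $-\frac12+\frac15\ne0$, and this monomial does not lie in $(e^p,a^i)$. This
is a contradiction.
\end{proof}

\end{document}
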